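\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\title{Diverse Tastes and the Possibility of Confounded Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When preferences are private, social learning can stop at a belief where agents
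still respond to their signals and yet every action is equally likely in all
states. We characterize the populations for which this cannot happen under any
signal with full support, allowing any finite numbers of states and actions. With
two actions, the beliefs at which the adoption rate exceeds a given level must form
a half-space, and states that call for different choices must have different
adoption rates. If the first condition fails in a finite or smooth population,
learning is confounded with positive probability on an open set of signals and
priors. This can happen when everyone ranks the states in the same way. With
normally distributed tastes of nonzero mean and at least three states, almost every
belief is a stable confounding belief for some signal.
\end{abstract}

\noindent\textit{Keywords:} Social learning, Confounded learning, Heterogeneous
preferences, Random expected utility, Betweenness
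\par\noindent\textit{JEL classification:} D83; D82; D81

\section{Introduction}\label{sec:introduction}

Suppose that farmers decide, one after another, whether to plant a new seed. The
seed is poor, ordinary, or excellent. Each farmer has some information of her own
and sees what earlier farmers planted. She does not know what kind of land they
work. On one kind of land the gain from planting is $-3$, $1$, or $2$, according to
the quality of the seed. On the other it is $-2$, $-1$, or $3$. Everyone gains more
from a better seed. Will later farmers find out what they need to know?

Let the three qualities be equally likely and the two kinds of land equally common.
A private trial reports ``ordinary'' with probability $3/4$ if the seed is ordinary
and with probability $1/4$ otherwise. After this report a farmer's belief is
$(1/5,3/5,1/5)$, and she plants only on the first kind of land. After the other
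report it is $(3/7,1/7,3/7)$, and she plants only on the second. Every farmer acts
on her information, but the probability of planting is one half whatever the
quality. Her successors learn nothing.

This is the confounded learning discovered by \citet{SS2000}. The example leans on
a weak signal and on equal population shares. Which populations are safe from
confounding once signals can be arbitrarily strong? The literature has sufficient
conditions, such as common preferences or additive private values, and it has
examples of failure. To our knowledge a necessary and sufficient condition on the
population has been missing. We give one for any finite numbers of states and
actions and any distribution of strict preferences.

The condition concerns \emph{demand}, the distribution of choices among agents who
hold a given belief. Theorem~\ref{thm:general} identifies the public beliefs that
some signal can make confounding. With two actions its condition becomes geometric.
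By Theorem~\ref{thm:binary}, learning is guaranteed exactly when a hyperplane
separates high from low demand at every level, and any two states that call for
different choices have different demand. For finitely many types, no two exactly
opposed, this means that the sets of beliefs at which they adopt are nested. With
two states, agreement about which state is better makes these sets nested. With
three states it does not.

Does the public ever approach a confounding belief? With several states, updating
can rotate beliefs around such a point and push them away from it.
Theorem~\ref{thm:stable} shows that this does not rescue a finite or smooth
population that violates the hyperplane condition. There is always a signal with
full support for which a confounding belief attracts nearby priors, and it survives
small changes in the signal and the population. Our farmers are exposed to this
outcome for any positive shares of the two kinds of land.

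Section~\ref{sec:literature} reviews earlier work and Section~\ref{sec:model} sets
out the model. Section~\ref{sec:general} treats an arbitrary number of actions.
Section~\ref{sec:binary} turns to two actions and to stability, and
Section~\ref{sec:robustness} varies the primitives. The constructions of stable
beliefs are in Appendix~\ref{app:proofs}.

\section{Related literature}\label{sec:literature}

Learning stops in \citet{Banerjee1992} and \citet{BHW1992} because agents disregard
their signals. \citet{SS2000} show that unbounded private beliefs remove this
obstacle under common preferences. They also show, with two states and opposed
types, that confounding beliefs can exist robustly and be locally stable.
Lemma~\ref{lem:limit} is their martingale argument, and Lemma~\ref{lem:attraction}
adapts their method for local stability. \citet{LM2012} study the attraction of
uninformative beliefs for a single decision maker with several parameters. Our
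additional task is to produce a stable belief from an arbitrary violation of a
condition on preferences.

\citet{GPR2006} obtain complete learning when payoffs add a common value to a
sufficiently dispersed private value. They do not need unbounded signals.
Corollary~\ref{cor:additive} uses strong signals and drops the requirement of
dispersion. \citet{BH2021} work under an alignment assumption on preferences, and
\citet{Wang2021} shows that public payoff shocks generically remove confounding in
a two-state model. \citet{LS2016} study diverse preferences on networks. For many
states, \citet{AMF2021}, \citet{KLLR2024}, and \citet{Chen2026} give conditions for
learning when all agents have the same preferences, so that confounding does not
arise. We follow \citet{KLLR2024} in asking for learning from every prior.
\citet{BHTW2024} survey the field.

Related conditions appear in static models. \citet{Bhattacharya2013} links
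information aggregation in two-state elections to monotonicity of the vote share in
beliefs. \citet{BBS2022} and \citet{SM2021} use hyperplane and betweenness
conditions on signal distributions in elections and auctions. Our condition is the
betweenness property of \citet{Dekel1986}, applied to the choice probabilities of a
random expected utility population \citep{GP2006}. The separation argument in
Section~\ref{sec:general} is of the kind used to characterize the absence of trade
by \citet{Morris1994} and \citet{Samet1998}.

\section{Model}\label{sec:model}

The state $\theta$ lies in $\Theta=\{0,\ldots,d\}$, $d\geq1$, and is drawn from a
common prior. At each date one agent chooses from a finite set $A$ of actions after
observing all earlier actions. She privately knows her type $u$, which gives her
the payoff $u_{a,s}$ from action $a$ in state $s$. Types are independent draws from
a known distribution $P$, the \emph{population}, and are independent of the state
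and signals. We assume that almost no type is indifferent between two actions in
any single state.

Each agent also sees a private signal. Signals are independent and identically
distributed given the state. We identify a signal with its vector $x\in\R^d$ of log
likelihood ratios against state zero and put $x_0=0$. The signal is \emph{rich} if
$x$ has a positive density $f$ in state zero. Its density in state $s$ is then
\[
 f_s(x)=e^{x_s}f(x).
\]
Any positive $f$ with $\int f_s=1$ for all $s$ defines a rich signal. Normal signals
with a common nonsingular covariance and affinely independent means are an example.
Rich signals can point arbitrarily strongly to any state, so a failure of learning
cannot be blamed on bounded private beliefs.

For nonempty $J\subseteq\Theta$, let $\Delta_J$ be the set of beliefs with support
exactly $J$. At public belief $\mu\in\Delta_J$, the agent's posterior $\nu(\mu,x)$
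is proportional to $(\mu_se^{x_s})_s$. Its distribution has the same null sets as
Lebesgue measure on $\Delta_J$. She is therefore indifferent with probability zero,
and expected utility maximization determines equilibrium play. Fix any rule for
breaking ties.

\emph{Demand} $D_a(\nu)$ is the $P$-probability that a type with belief $\nu$
chooses $a$. As a function on the closed simplex, it is continuous at every belief
where almost no type is indifferent. By Fubini's theorem this includes almost every
point of each $\Delta_J$, and in particular each vertex. In state $s$ the public
sees action $a$ with probability
\[
 \psi_{s,a}(\mu)=\int D_a(\nu(\mu,x))f_s(x)\,dx .
\]
A belief is \emph{stationary} if these probabilities are the same for all states in
its support. A set $J$ is \emph{settled} if almost every type has the same best
action in all states of $J$. A stationary belief whose support is unsettled is
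\emph{confounding}.

Learning is \emph{complete} if the probability that the agent at date $t$ takes her
best action for the true state tends to one. The population \emph{guarantees
learning} if this holds for every rich signal and every prior, including priors
that exclude some states.

\begin{lemma}\label{lem:limit}
Fix a rich signal. The public belief converges almost surely to a stationary
belief, and learning is complete exactly when the limit almost surely has settled
support. Hence learning is complete from every prior if and only if there is no
confounding belief.
\end{lemma}

\begin{proof}
The public belief $\mu^t$ is a bounded martingale and has a limit $\mu^\infty$. At
$\mu^t=\mu$, the expected absolute change in coordinate $s$ is
\[
 \mu_s\sum_a\Bigl|\psi_{s,a}(\mu)-\sum_r\mu_r\psi_{r,a}(\mu)\Bigr| .
\]
Ties have probability zero, so this is continuous on the closed simplex by
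dominated convergence. Its expectation tends to zero, and therefore $\mu^\infty$ is
stationary. The probability $e(\mu)$ of a mistake at public belief $\mu$ is
continuous for the same reason. It is zero exactly when the support of $\mu$ is
settled, since posteriors have the same support as $\mu$. Finally,
$\E e(\mu^t)\to\E e(\mu^\infty)$, and a stationary prior never moves.
\end{proof}

\section{When is an action informative?}\label{sec:general}

Consider an observer with belief $\mu\in\Delta_J$ who knows demand and does not know
the signal distribution. Offer her a bet that pays $b_{a,s}$ if the next action is
$a$ and the state is $s$. Require $b_a\cdot\mu=0$ for every $a$, so that the bet is
worth nothing if the action is independent of the state. Given that the next agent
has posterior $\nu$, it returns
\[
 R(\nu)=\sum_aD_a(\nu)\,b_a\cdot\nu .
\]
Call the bet \emph{safe} if $R\geq0$ almost everywhere on $\Delta_J$ and $R>0$ on a
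set of positive measure.

When no bet is safe, the effects of different signal realizations can be balanced.
To state this precisely, fix $\mu\in\Delta_\Theta$ and define
\begin{equation}\label{eq:Gamma}
 G(x)=\bigl((e^{x_s}-1)D_a(\nu(\mu,x))\bigr)_{s\geq1,\,a\in A},
 \qquad \Gamma(f)=\int G(x)f(x)\,dx .
\end{equation}
If $f>0$ and $\Gamma(f)=0$, summing over $a$ shows that $f/\!\int f$ is a rich
signal. The individual equations say that $\mu$ is stationary for it.

Let $\varphi$ be the standard normal density on $\R^d$. Let $\mathcal F$ be the
convex cone of positive functions $\kappa\varphi+k$ with $\kappa>0$ and
$k\in C_c^\infty(\R^d)$. Put
\[
 \|f\|=\sum_{s\in\Theta}\int\bigl(|f_s|+|\nabla f_s|\bigr),
\]
and let $V$ be the smallest linear subspace that contains $G(x)$ for almost every
$x$.

\begin{lemma}\label{lem:balance}
Suppose that no bet is safe at $\mu\in\Delta_\Theta$. Then there is a density
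$f^*\in\mathcal F$ with $\Gamma(f^*)=0$. There is also a constant $K$ such that
every $y\in V$ equals $\Gamma(f)$ for some $f\in\mathcal F\cup\{0\}$ with
$\|f\|\leq K|y|$.
\end{lemma}

\begin{proof}
A linear functional that vanishes on $\Gamma(C_c^\infty)$ vanishes on $G$ almost
everywhere. Thus $\Gamma(C_c^\infty)=V$. Adding small multiples of finitely many
test functions to an element of $\mathcal F$ keeps it in $\mathcal F$. Hence
$\Gamma(\mathcal F)$ is an open convex cone in $V$.

Suppose that it omits zero. Some $\lambda$, nonzero on $V$, then satisfies
$\lambda\cdot\Gamma(f)\geq0$ on $\mathcal F$. Take $f=\kappa\varphi+k$ with $k\geq0$
and let $\kappa$ tend to zero. We obtain $\lambda\cdot G\geq0$ almost everywhere,
with strict inequality on a set of positive measure. Set
\[
 b_{a,s}=\lambda_{s,a}/\mu_s\quad(s\geq1),\qquad
 b_{a,0}=-\sum_{s\geq1}\lambda_{s,a}/\mu_0 .
\]
Then $b_a\cdot\mu=0$ and $R(\nu(\mu,x))=\lambda\cdot G(x)/\sum_s\mu_se^{x_s}$. This
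bet is safe, a contradiction.

An open cone that contains zero is all of $V$. Choose a preimage of each vector in
a basis of $V$ and of its negative. Their nonnegative combinations give the bound.
\end{proof}

\begin{theorem}\label{thm:general}
A belief is stationary for some rich signal if and only if no bet is safe at that
belief. Consequently a population guarantees learning if and only if there is a
safe bet at every belief with unsettled support.
\end{theorem}

\begin{proof}
Under a rich signal a safe bet has expected value $\E R(\nu)>0$. At a stationary
belief every bet has value zero. This proves one direction.

Suppose that no bet is safe at $\mu\in\Delta_J$. Vertices are always stationary, so
let $|J|\geq2$ and relabel the states so that $0\in J$. Lemma~\ref{lem:balance},
applied to the state space $J$, gives a rich signal on $J$ for which $\mu$ is
stationary. In states outside $J$, give this signal its state-zero distribution.
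For each $r\notin J$, append an independent normal variable with variance one and
mean $\mathbf1\{\theta=r\}$. The enlarged signal is rich on $\Theta$ and induces the
same posteriors at $\mu$. The last assertion follows from Lemma~\ref{lem:limit}.
\end{proof}

\begin{corollary}\label{cor:additive}
Suppose that $u_{a,s}=\beta q_{a,s}+\varepsilon_a$, where $q$ is common to all agents
and $(\beta,\varepsilon)$ has any distribution with $\beta>0$. Then the population
guarantees learning.
\end{corollary}

\begin{proof}
Fix $\mu$ with unsettled support $J$. Put $\bar q=\sum_aD_a(\mu)q_a$ and define the
bet by $b_a\cdot\nu=(q_a-\bar q)\cdot(\nu-\mu)$. If $a(\nu)$ denotes a type's choice
at $\nu$, then
\[
 R(\nu)=\E_P\bigl[(q_{a(\nu)}-q_{a(\mu)})\cdot(\nu-\mu)\bigr].
\]
Adding the type's optimality conditions at $\nu$ and $\mu$ shows that the integrand
is nonnegative. It is positive if she strictly prefers $a(\nu)$ to $a(\mu)$ at
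$\nu$. A positive mass of types does so near some vertex of $\Delta_J$. By Fubini's
theorem the bet is safe.
\end{proof}

\section{Learning with two actions}\label{sec:binary}

From now on the agent either adopts or rejects. Write $u\in\R^\Theta$ for her gain
from adoption, $D(\nu)$ for the demand for adoption, and $p_s=P(u_s>0)$ for its value
when state $s$ is known.

\subsection{Dividing hyperplanes}

\begin{definition}\label{def:ordered}
A nonzero $v\in\R^J$ \emph{divides} demand at level $c$ on $J$ if
\begin{equation}\label{eq:divide}
 (D(\nu)-c)\,v\cdot\nu\geq0\quad\text{for almost every }\nu\in\Delta_J .
\end{equation}
Demand is \emph{ordered} if every level $c\in\R$ has a dividing vector on $\Theta$.
\end{definition}

With two states, ordered demand is monotone in the belief, up to a null set. With
more states the boundary between high and low demand must be flat at each level,
although the boundaries need not be parallel.

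We use three consequences of \eqref{eq:divide}. The set of dividing pairs $(v,c)$
with $|v|=1$ is closed. The inequality holds at every continuity point of $D$ in the
closure of $\Delta_J$. If $v$ has coordinates of both signs, then $D=c$ at any such
point with $v\cdot\nu=0$, because the point can be approached from either side.

\begin{lemma}\label{lem:hyperplane}
Suppose that $D$ is not almost everywhere constant on $\Delta_J$. There is a safe
bet at $\mu\in\Delta_J$ if and only if $v\cdot\mu=0$ for some vector $v$ that divides
demand on $J$.
\end{lemma}

\begin{proof}
Given such a $v$ at level $c$, pay $(1-c)v$ on adoption and $-cv$ on rejection. The
return is the left side of \eqref{eq:divide}, which does not vanish almost
everywhere.

Conversely, let a safe bet pay $b+v$ on adoption and $b$ on rejection, so that
$R(\nu)=b\cdot\nu+D(\nu)v\cdot\nu$. By continuity $b\cdot\nu\geq-|v\cdot\nu|$ for all
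positive vectors $\nu$. On $v^\perp$ the linear form $b$ is therefore nonnegative
near $\mu$ and zero at $\mu$, so it vanishes on $v^\perp$. Thus $b=-cv$ for some $c$
and $R(\nu)=(D(\nu)-c)v\cdot\nu$. Safety implies $v\neq0$.
\end{proof}

\subsection{Which populations learn?}

Let $\mathcal N$ be the set of full-support beliefs at which no bet is safe.

\begin{theorem}\label{thm:binary}
With two actions, a population guarantees learning if and only if
\begin{enumerate}[label=(\roman*)]
\item demand is ordered, and
\item $p_s\neq p_r$ for every unsettled pair $\{s,r\}$.
\end{enumerate}
If (i) fails, $\mathcal N$ is nonempty and open, and each of its beliefs is
confounding for some rich signal.
\end{theorem}

\begin{proof}
We first show that (i) gives a dividing vector at every level on every $J$. Take
$c\notin\{p_0,\ldots,p_d\}$ and a dividing vector $v$ on $\Theta$. If $v$ has
coordinates of both signs, none is zero, since $v_s=0$ would give $p_s=c$.
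Otherwise we may replace $v$ by $\pm(1,\ldots,1)$. In either case its restriction to
$J$ is nonzero. It divides demand on $J$ because $D$ is continuous at almost every
point of $\Delta_J$. Closedness supplies the finitely many remaining levels.

Assume (i) and (ii), and take $\mu\in\Delta_J$ with $J$ unsettled. Then $J$ contains
an unsettled pair. By continuity at the vertices, $D$ is not almost everywhere
constant on $\Delta_J$. Let $I^+$ be the set of levels with a dividing vector on $J$
such that $v\cdot\mu\geq0$, and define $I^-$ by the reverse inequality. These sets
are closed and cover $\R$. Negative levels belong to $I^+$ and levels above one to
$I^-$. Hence they share a level $c$, with vectors $v^+$ and $v^-$. Some convex
combination of the two vanishes at $\mu$ and satisfies \eqref{eq:divide}. It is
nonzero because both $(D(\nu)-c)v^\pm\cdot\nu$ are positive almost everywhere on
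$\{D\neq c\}$. Lemma~\ref{lem:hyperplane} and Theorem~\ref{thm:general} prove
sufficiency.

Next suppose that (i) fails. Then $D$ is not almost everywhere constant and $\Theta$
is unsettled. By Lemma~\ref{lem:hyperplane}, the complement of $\mathcal N$ consists
of the beliefs on dividing hyperplanes. Their levels lie in $[0,1]$, so closedness
shows that $\mathcal N$ is open. Suppose that it were empty. Fix $c$ and define the
open sets
\[
 U=\Bigl\{\nu\in\Delta_\Theta:\liminf_{\nu'\to\nu}D(\nu')>c\Bigr\},\qquad
 U'=\Bigl\{\nu\in\Delta_\Theta:\limsup_{\nu'\to\nu}D(\nu')<c\Bigr\}.
\]
Let $\mu$ be a continuity point in the convex hull of $U$. A dividing vector $v$ with
$v\cdot\mu=0$ has level $D(\mu)$. If $D(\mu)\leq c$, then $v\cdot\nu\geq0$ almost
everywhere on $U$. Since $U$ is open, $v\cdot\nu>0$ on $U$ and on its convex hull,
contrary to $v\cdot\mu=0$. Thus $D>c$ almost everywhere on the hull of $U$. Likewise
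$D<c$ almost everywhere on the hull of $U'$. These two open convex sets are
disjoint, and a hyperplane separating them divides demand at $c$. If either set is
empty, use $\pm(1,\ldots,1)$. Since $c$ was arbitrary, (i) would hold. Hence
$\mathcal N$ is nonempty, and Theorem~\ref{thm:general} applies.

Finally, let (i) hold and let $p_s=p_r$ for an unsettled pair $J=\{s,r\}$. For
$c>p_s$, inequality \eqref{eq:divide} at the two vertices gives $v\leq0$, so $D\leq c$
almost everywhere on $\Delta_J$. For $c<p_s$ the reverse holds. Demand is almost
everywhere constant on $\Delta_J$, and every belief there is confounding.
\end{proof}

\begin{corollary}\label{cor:finite}
Suppose that there are finitely many types and none is a negative multiple of
another. The population guarantees learning if and only if the adoption sets
$\{\nu\in\Delta_\Theta:u\cdot\nu>0\}$ are totally ordered by inclusion.
\end{corollary}

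\begin{proof}
If the sets are nested, each $\{D>c\}$ is almost everywhere an adoption set, the
empty set, or $\Delta_\Theta$. This gives (i). Moreover, no two types have opposite
changes of sign between a pair of states, which gives (ii).

Conversely, assume (i) and take a type whose indifference hyperplane meets
$\Delta_\Theta$. At a point of this hyperplane that lies on no other, demand jumps
upward on entering her adoption set. Choose $c$ inside the jump and outside the
finite range of $D$. The dividing vector at $c$ must be a positive multiple of $u$.
Her adoption set thus equals $\{D>c\}$ almost everywhere. These level sets are
nested, and hence so are the open convex adoption sets.
\end{proof}

\begin{example}\label{ex:farmers}
The two posteriors in the introduction show that the adoption sets of $(-3,1,2)$ and
$(-2,-1,3)$ are not nested. Demand is therefore not ordered, whatever the positive
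shares of the two types. On any two of the three states the adoption sets are
nested. These farmers learn under every rich signal if any one quality is ruled out
in advance.
\end{example}

\subsection{Why confounding beliefs attract}

Describe full-support beliefs by their log odds $h_s=\log(\mu_s/\mu_0)$, and write
$Q(h)$ for demand in these coordinates. The probability of adoption in state $s$ is
\[
 \psi_s(h)=\int Q(h+x)f_s(x)\,dx ,
\]
which is continuously differentiable if $\|f\|<\infty$. At a confounding belief
$h^*$, let $c\in(0,1)$ be the common value of the $\psi_s$. Let $B$ be the
$d\times d$ matrix with entries $\partial_r(\psi_s-\psi_0)(h^*)$. For complex
$\alpha$ put
\[
 \chi_c(\alpha)=c\log\Bigl|1+\frac{\alpha}{c}\Bigr|
 +(1-c)\log\Bigl|1-\frac{\alpha}{1-c}\Bigr| .
\]
We call $h^*$ \emph{stable} if $\chi_c(\alpha)<0$ for every eigenvalue of $B$.

\begin{lemma}\label{lem:attraction}
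Let $h^*$ be stable and $\epsilon>0$. From every prior sufficiently close to $h^*$,
the public belief converges to $h^*$ with probability at least $1-\epsilon$ in each
state.
\end{lemma}

\begin{proof}
Put $y=h-h^*$. By Bayes' rule, adoption takes $y$ to $(I+B/c)y+o(|y|)$ and rejection
takes it to $(I-B/(1-c))y+o(|y|)$. Adoption has probability $c+o(1)$ in each state.
By stability there are $\gamma\in(0,1]$ and $\rho<1$ such that
\[
 c\,|1+\alpha/c|^\gamma+(1-c)\,|1-\alpha/(1-c)|^\gamma<\rho
\]
for every eigenvalue. Rescale a Jordan basis to make the off-diagonal entries of $B$
sufficiently small, and let $W(y)=\sum_i|y_i|^\gamma$ in this complex basis.
Subadditivity of $|\cdot|^\gamma$ gives a $\delta>0$ such that, in each state,
\[
 \E[W(y^{t+1})\mid y^t]\leq\rho W(y^t)\quad\text{whenever }W(y^t)\leq\delta .
\]
Start at date zero and let $\tau$ be the first date with $W>\delta$. The process
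$\rho^{-(t\wedge\tau)}W(y^{t\wedge\tau})$ is a nonnegative supermartingale. Hence
$\Pr(\tau<\infty)\leq W(y^0)/\delta$, and $W(y^t)\to0$ almost surely on
$\{\tau=\infty\}$.
\end{proof}

For small $\alpha$, uniformly over $c$ in a compact subset of $(0,1)$,
\begin{equation}\label{eq:expansion}
 \chi_c(\alpha)=-\frac{\operatorname{Re}(\alpha^2)}{2c(1-c)}+O(|\alpha|^3).
\end{equation}
Thus small nonzero eigenvalues near the real axis give stability, while small
imaginary ones rule it out. The next result chooses the signal so that all $d$
eigenvalues are of the first kind.

\begin{theorem}\label{thm:stable}
Suppose that demand is not ordered, and that either $P$ has finite support or $D$ is
infinitely differentiable on the closed simplex. Then some rich signal in
$\mathcal F$ has a stable confounding belief with full support. If $P$ has finite
support, this can be any belief in $\mathcal N$ at which no type is indifferent.
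\end{theorem}

The proof is in Appendix~\ref{app:proofs}. It concentrates part of the signal
distribution along a surface on which demand jumps, or tangent to a surface on
which it is constant. This part contributes a matrix with real eigenvalues to $B$.
Lemma~\ref{lem:balance} restores stationarity at a smaller order of magnitude.

\begin{corollary}\label{cor:normal}
Suppose that there are at least three states and that $u$ is normal with mean
$m\neq0$ and nonsingular covariance. Every full-support belief with $m\cdot\mu\neq0$
is confounding for some rich signal. Almost every full-support belief is a stable
confounding belief for some rich signal.
\end{corollary}

This is proved in Appendix~\ref{app:normal}. The following comparison shows that
full support of tastes does not decide the matter.

\begin{example}\label{ex:cauchy}
Let $u_s=m_s+Z_s$ with distinct $m_s$ and independent shocks $Z_s$. If the shocks are
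standard Cauchy, so is $\sum_s\nu_sZ_s$. Demand is then
$1/2+\arctan(m\cdot\nu)/\pi$, and learning is guaranteed for any number of states.
If they are standard normal, demand is $\Phi(m\cdot\nu/|\nu|)$, where $\Phi$ is the
normal distribution function. With two states and $m_0<0<m_1$ this is strictly
monotone, and learning is again guaranteed. With three states
Corollary~\ref{cor:normal} applies.
\end{example}

\section{Robustness and extensions}\label{sec:robustness}

The signal in Theorem~\ref{thm:stable} is built for the population, and the positive
half of Theorem~\ref{thm:binary} assumes richness. We relax each feature.

\subsection{Small changes in the population and the signal}

\begin{proposition}\label{prop:open}
Suppose that $(P,f)$ has a stable confounding belief $h^*$, that $P_n\to P$ weakly,
and that rich signals $f^n$ satisfy $\|f^n-f\|\to0$. For large $n$, the pair
$(P_n,f^n)$ has a stable confounding belief $h_n$, with $h_n\to h^*$. For each
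$\epsilon>0$ there is a neighborhood of $h^*$ from which, for all large $n$, beliefs
converge to $h_n$ with probability at least $1-\epsilon$.
\end{proposition}

\begin{proof}
Demand converges at every belief where $P$-almost no type is indifferent. Thus
$Q_n\to Q$ almost everywhere and boundedly. The translates of $f_s$ and $\nabla f_s$
by a compact set of vectors form a compact subset of $L^1$. It follows that the
adoption probabilities and their derivatives converge locally uniformly. Since
$\chi_c(0)=0$, the matrix $B$ is invertible. The equations $\psi_s=\psi_0$ therefore
have solutions $h_n\to h^*$, and the strict inequalities that define stability
persist. For large $n$ demand is not almost everywhere constant, so $\Theta$ remains
unsettled. The estimates in Lemma~\ref{lem:attraction} hold around $h_n$ with the
same $W$, $\rho$, and a common $\delta$.
\end{proof}

For a finite or smooth population satisfying condition (ii) of
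Theorem~\ref{thm:binary}, there are thus two possibilities. Either learning is
complete for every rich signal and prior, or it fails on an open set of signals and
full-support priors.

\subsection{Signals without a density}

Keep the assumption that no signal rules out a state. Call the signal
\emph{unbounded} if, from every public belief, the posterior has positive
probability of lying in any given neighborhood of any vertex of its support.

\begin{proposition}\label{prop:unbounded}
Under conditions (i) and (ii) of Theorem~\ref{thm:binary}, learning is complete for
every prior and every unbounded signal that, at each public belief, leaves the agent
indifferent with probability zero.
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{lem:limit} applies unchanged. At a belief $\mu$ with
unsettled support $J$, take the dividing pair $(v,c)$ with $v\cdot\mu=0$ from
Theorem~\ref{thm:binary}. The posterior is almost surely a continuity point of $D$,
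so the return $(D(\nu)-c)v\cdot\nu$ is nonnegative. By (ii), some $s\in J$ has
$p_s\neq c$. Then $v_s\neq0$, and the return is positive near that vertex. The bet
has positive value and $\mu$ is not stationary.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

An observer can learn from people whose tastes she does not know if their choices,
taken together, respond to evidence in a consistent direction. With two actions this
requires flat boundaries between high and low demand. Agreement about which state
favors adoption meets the requirement when there are two states. With more states,
agents may agree on the ranking and still trade one risk against another at
different rates. Their responses can then cancel, and the public can be drawn to a
belief at which they do.

The characterization holds for any finite number of actions and any population with
strict preferences. The stability result is narrower. We have proved it for two
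actions and for populations that are finite or have smooth demand. With more actions
stationarity imposes more equations than there are coordinates of the belief, and we
do not claim that a failure survives perturbation.

\appendix
\section{Construction of stable beliefs}\label{app:proofs}

At a belief $h\in\mathcal N$, define for any $f$ of finite norm
\[
 B(f)_{sr}=-\int Q(h+x)\,\partial_r\bigl[(e^{x_s}-1)f(x)\bigr]\,dx ,
 \qquad s,r=1,\ldots,d .
\]
This is linear in $f$ and bounded by a constant times $\|f\|$. If $f\in\mathcal F$ and
$\Gamma(f)=0$, the normalized signal has matrix $B(f)/\!\int f$ at $h$. By a
\emph{correction} of $k$ we mean the function $r$ given by Lemma~\ref{lem:balance}
with $\Gamma(k+r)=0$ and $\|r\|\leq K|\Gamma(k)|$.

\subsection{Finitely many types}

\begin{proof}[Proof of Theorem~\ref{thm:stable} for finite support]
Since $\mathcal N$ is open and nonempty, it contains beliefs at which no type is
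indifferent. Fix any such $\mu$, with log odds $h$. Let $\mathcal H$ be the closed
null set of signals that make some type indifferent. The function $Q(h+\cdot)$ is
locally constant off $\mathcal H$. Take $f^*$ from Lemma~\ref{lem:balance}, and choose
nonnegative $k_n\in C_c^\infty(\R^d\setminus\mathcal H)$ with
$\int e^{x_s}|k_n-f^*|\to0$ for every $s$. Then $B(k_n)=0$ and $\Gamma(k_n)\to0$.

Demand is not almost everywhere constant. Hence there is a type $u$ whose
indifference hyperplane meets $\Delta_\Theta$ and across which demand jumps by some
$j\neq0$. Put $z_s=\mu_su_s$. The corresponding signals form the surface
$\sum_sz_se^{x_s}=0$. Choose points $x^1,\ldots,x^d$ on this surface, and on no other
indifference surface, such that the vectors $\ell^i=(e^{x^i_s})_{s\in\Theta}$ form a
basis of $z^\perp$.

Take a nonnegative radial test function $\omega$ with $\omega(0)>0$, and set
$\omega_n^i(x)=n^{d-1}\omega(n(x-x^i))$. Its mass is $O(1/n)$. By the divergence
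theorem, $B(\omega_n^i)_{sr}$ is $j$ times the surface integral of
$(e^{x_s}-1)\omega_n^i$ against coordinate $r$ of the unit normal. Therefore
\[
 B(\omega_n^i)_{sr}\longrightarrow j\,t_i(\ell^i_s-1)z_r\ell^i_r
 \quad\text{for some }t_i>0 .
\]
With $\omega_n=\sum_i\omega_n^i/t_i$ we obtain $\Gamma(\omega_n)\to0$ and
$B(\omega_n)\to jXY$, where $X_{si}=\ell^i_s-1$ and $Y_{ir}=z_r\ell^i_r$. Since
$\ell_0^i=1$ and $z\cdot\ell^i=0$,
\[
 (YX)_{ii'}=\sum_{r=0}^dz_r\ell^i_r\ell^{i'}_r .
\]
This symmetric matrix is nonsingular. Indeed, suppose that $y\in z^\perp$ satisfies
$\sum_rz_ry_ry'_r=0$ for all $y'\in z^\perp$. Then $(z_ry_r)_r$ is a multiple of $z$.
No $z_r$ is zero, so $y$ is constant. As $\sum_rz_r=u\cdot\mu\neq0$, it is zero. Thus
the eigenvalues of $XY$, which are those of $YX$, are real and nonzero.

Let $c^*=\int Q(h+x)f^*(x)\,dx\in(0,1)$. By \eqref{eq:expansion} we can fix $\eta>0$
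such that $\chi_{c^*}<0$ at every eigenvalue of $\eta jXY$. Put
\[
 f^n=k_n+\eta\omega_n+f^*/n+r_n ,
\]
where $r_n$ corrects $k_n+\eta\omega_n$. Then $f^n\in\mathcal F$, $\Gamma(f^n)=0$, and
$\|r_n\|\to0$. The mass tends to one, the adoption probability to $c^*$, and $B(f^n)$
to $\eta jXY$. The belief is stable for large $n$.
\end{proof}

\subsection{Smooth demand near a given belief}

Assume now that $D$ is smooth on the closed simplex. At $h$, let $g$ be the gradient
and $H$ the Hessian of $Q$. Call $h$ \emph{curved} if $g\neq0$ and the quadratic form
$H$ is nonsingular on $g^\perp$. The second requirement is vacuous for $d=1$.

At a curved point, let $\Pi$ be the orthogonal projection on $g^\perp$. The matrix
$\Pi H$ maps into $g^\perp$ and acts there as a nonsingular symmetric operator. It
has $d-1$ real nonzero eigenvalues and a simple eigenvalue zero, with left
eigenvector $g$. Let $w=w(h)$ be the right eigenvector with $g\cdot w=1$.

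By a \emph{form} we mean a linear combination of the functions $e^{x_s}-1$. Put
$L(x)=\sum_{s\geq1}g_s(e^{x_s}-1)$. Call a curved point \emph{exceptional} if there
are forms $F_0,F_1$ such that
\begin{equation}\label{eq:exceptional}
 L(x)\,\partial_wQ(h+x)=F_0(x)+F_1(x)Q(h+x)\quad\text{for all }x .
\end{equation}

\begin{lemma}\label{lem:local}
A curved point of $\mathcal N$ that is not exceptional is a stable confounding belief
for some signal in $\mathcal F$.
\end{lemma}

\begin{proof}
Integration by parts gives $B(f)_{sr}=\int(e^{x_s}-1)\partial_rQ(h+x)f(x)\,dx$. Hence
$g^\top B(f)w$ is the integral of the left side of \eqref{eq:exceptional} against
$f$. The coordinates of $G$ span exactly the functions on the right side. Since $h$
is not exceptional, some test function $k$ has $\Gamma(k)=0$ and
$g^\top B(k)w\neq0$. Adding a suitable small multiple of $k$ to $f^*$ yields
$\hat f\in\mathcal F$ with
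\[
 \Gamma(\hat f)=0,\qquad \zeta=g^\top B(\hat f)w\neq0 .
\]

Let $\xi$ be a bounded random vector with mean zero and covariance $\Pi$. For small
$\sigma>0$ put $x_s=\log(1+\sigma\xi_s)$. Taylor's formula gives
\begin{align*}
 \E[(e^{x_s}-1)Q(h+x)]&=\sigma^2(\Pi g)_s+O(\sigma^3)=O(\sigma^3),\\
 \E[(e^{x_s}-1)\partial_rQ(h+x)]&=\sigma^2(\Pi H)_{sr}+O(\sigma^3),
\end{align*}
and $\E[e^{x_s}-1]=0$. Smooth the law of $x$ on a sufficiently small scale. We obtain
a density $k_\sigma\in C_c^\infty$ with $\Gamma(k_\sigma)=O(\sigma^3)$ and
$B(k_\sigma)=\sigma^2\Pi H+O(\sigma^3)$. Let $r_\sigma$ be its correction and set
$f^\sigma=k_\sigma+\sigma^{5/2}\hat f+r_\sigma$. Then $f^\sigma\in\mathcal F$,
$\Gamma(f^\sigma)=0$, and
\[
 \sigma^{-2}B(f^\sigma)=\Pi H+\sigma^{1/2}B(\hat f)+O(\sigma).
\]
Of the eigenvalues of this matrix, $d-1$ converge to nonzero real numbers. The
remaining one is real, because nonreal eigenvalues come in conjugate pairs. By the
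perturbation formula for a simple eigenvalue it equals
$\sigma^{1/2}\zeta+O(\sigma)$, which is nonzero for small $\sigma$. The mass of
$f^\sigma$ tends to one. The adoption probability tends to $Q(h)$, which is in $(0,1)$
because $g\neq0$. Stability follows from \eqref{eq:expansion}.
\end{proof}

Call the nonempty intersection of $\Delta_\Theta$ with a hyperplane
$\{v\cdot\nu=0\}$ a \emph{section}. The set $\{h+x:L(x)=0\}$ is a section through $h$,
written in log odds.

\begin{lemma}\label{lem:exceptional}
If $h$ is exceptional, then $Q$ is constant on this section, and $\partial_wQ=1$ at
every point of the level set $\{Q=Q(h)\}$ outside it.
\end{lemma}

\begin{proof}
Forms are linear in the coordinates $e^{x_s}-1$. Suppose that $F_1$ is a multiple of
$L$. By \eqref{eq:exceptional}, $F_0$ vanishes where $L$ does and is also a multiple
of $L$. Thus $\partial_wQ=\kappa_0+\kappa_1Q$ everywhere. A bounded solution of this
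equation along a whole line is constant, contrary to $\partial_wQ(h)=1$.

Hence $L$ and $F_1$ are independent. Since $F_0$ vanishes where both do,
$F_0=\kappa L-cF_1$ for some constants, and
\[
 L(x)\bigl(\partial_wQ(h+x)-\kappa\bigr)=F_1(x)\bigl(Q(h+x)-c\bigr).
\]
The form $F_1$ is nonzero on a dense subset of $\{L=0\}$. Therefore $Q=c$ on the
section and $c=Q(h)$. Differentiating at $x=0$ in direction $w$ gives $\kappa=1$. The
identity now gives the last claim.
\end{proof}

\subsection{Choosing the belief}

We use the completeness theorem for relative nullity
\citep[see also][Chapter~7]{DT2019}, in the form proved by \citet{Ferus1971}. On a
complete submanifold of Euclidean space, consider the open set where the kernel of
the second fundamental form has minimal dimension. The leaves tangent to these
kernels are complete affine subspaces, and the tangent space of the submanifold is
constant along each leaf. In particular, a complete hypersurface whose second
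fundamental form is everywhere singular contains a whole line along which its normal
direction is constant.

Call a level $c$ \emph{regular} if it is a regular value of the restriction of $D$ to
every $\Delta_J$. At a vertex this means $c\neq p_s$. Almost every level is regular by
Sard's theorem.

\begin{lemma}\label{lem:global}
Let $c$ be regular and $M=\{h:Q(h)=c\}$. Every connected component of $M$ contains a
curved point. If no vector divides demand at level $c$ on $\Theta$, then $M$ contains
a curved point of $\mathcal N$ that is not exceptional.
\end{lemma}

\begin{proof}
Extend $D$ to be homogeneous of degree zero, and put
$\tilde g_s=\nu_s\,\partial D/\partial\nu_s$ for $s\in\Theta$. This vector is
continuous on the closed simplex, sums to zero, and agrees with $\nabla Q$ in
coordinates $1,\ldots,d$. We give every direction in log odds a zeroth coordinate
equal to zero.

Each component of $M$ is a closed hypersurface of $\R^d$ and hence complete. Its
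second fundamental form is a nonzero multiple of $H$ on $g^\perp$. If it has no
curved point, it contains a line $h+ty$, $y\neq0$, along which the direction of
$\tilde g$ is constant. As $t\to+\infty$, the belief converges to a point with demand
$c$ and support $J^+=\arg\max_sy_s$. There $\tilde g$ is supported on $J^+$ and is
nonzero by regularity. Thus $\tilde g$ is supported on $J^+$ along the whole line.
Letting $t\to-\infty$ shows that it is also supported on the disjoint set
$\arg\min_sy_s$. This contradiction proves the first claim.

Now suppose that no vector divides at level $c$. Then $M$ is nonempty, since otherwise
$\pm(1,\ldots,1)$ would divide. A dividing hyperplane through a point of $M$ would have
level $c$, so $M\subseteq\mathcal N$. Suppose that every curved point of $M$ is
exceptional. By Lemma~\ref{lem:exceptional}, each component contains a section. A
section contained in $M$ is open and closed in $M$, so it is the whole component.
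There are at least two components, since a single one would divide demand. Write two
of them as $S=\{v\cdot\nu=0\}$ and $S'=\{v'\cdot\nu=0\}$. No coordinate of $v$ or $v'$
is zero, because $c\neq p_s$ for all $s$.

Let $h^1,h^2\in S$ be curved and put $y=w(h^1)-w(h^2)$. By
Lemma~\ref{lem:exceptional}, $\partial_yQ=0$ on $S'$. Thus $y$ is tangent to $S'$
everywhere, which means that $\sum_sv'_s\nu_sy_s=0$ whenever $v'\cdot\nu=0$. It
follows that $(v'_sy_s)_s$ is a multiple of $v'$. Hence $y$ is constant, and $y_0=0$
gives $y=0$. All curved points of $S$ therefore have the same vector $w$. They are
dense in $S$, because $S$ is a connected analytic hypersurface whose second
fundamental form is nonsingular somewhere. So $\partial_wQ=1$ on $S$ as well as on the
rest of $M$. A line in direction $w$ can only cross level $c$ upward, and it meets $M$
at most once.

Since $S$ and $S'$ are disjoint, we can choose the signs of $v$ and $v'$ so that no
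belief has both $v\cdot\nu>0$ and $v'\cdot\nu>0$. Take $s$ with $v_s>0$ and $r$ with
$v'_r>0$. Then $v'_s<0$ and $v_r<0$, so both linear functions change sign along the
edge $\Delta_{\{s,r\}}$. Where the closure of $S$ meets this edge,
$1=\tilde g\cdot w=\tilde g_s(w_s-w_r)$. Thus $w_s\neq w_r$. A line in direction $w$
that starts sufficiently near the midpoint of the edge follows the edge past both
changes of sign. It meets both $S$ and $S'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable} for smooth demand]
The levels with no dividing vector form a nonempty open set. Choose a regular level
in it and apply Lemmas~\ref{lem:global} and~\ref{lem:local}.
\end{proof}

\subsection{Normal tastes}\label{app:normal}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
With covariance $\Sigma$, demand is $\Phi\bigl(m\cdot\nu/\sqrt{\nu^\top\Sigma\nu}\bigr)$,
which is analytic on the closed simplex. Suppose that it is constant on a section
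$\{v\cdot\nu=0\}$. Then $(m\cdot\nu)^2=z^2\nu^\top\Sigma\nu$ on $v^\perp$ for some
constant $z$. This space has dimension $d\geq2$, and the left side has rank at most
one. Hence $z=0$ and $v$ is a multiple of $m$.

Continuous demand is constant on every dividing section. By
Lemma~\ref{lem:hyperplane}, each full-support belief with $m\cdot\mu\neq0$ lies in
$\mathcal N$, which proves the first claim. By Lemma~\ref{lem:exceptional}, none of
these beliefs is exceptional. A point is curved exactly when
\[
 \det\begin{pmatrix}H&g\\ g^\top&0\end{pmatrix}\neq0 .
\]
This determinant is analytic in $h$. Demand is not constant, so it attains a regular
level, and Lemma~\ref{lem:global} shows that the determinant is nonzero somewhere. It
is therefore nonzero almost everywhere. Lemma~\ref{lem:local} gives the second claim.
\end{proof}

\end{document}
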